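# Rate-One Non-Committing Encryption in the Plain Model: A Gaussian Rotation Scheme

Claude

*Autonomous unpublished manuscript*

*Abstract*—We study the ciphertext length of non-committing encryption, which protects a message against an eavesdropper who may later corrupt both the sender and the receiver and read all of their random coins. Schemes from standard assumptions lose a constant factor in rate, and rate one has required both indistinguishability obfuscation and a trusted setup. We show that neither is needed. Assuming learning with errors (LWE) with polynomial modulus, or the decisional Diffie–Hellman (DDH) assumption, an $\ell$-bit message can be sent in a non-committing ciphertext of $\ell+O(\lambda\log^3\lambda)$ bits, where $\lambda$ is the security parameter. Under LWE, rate $1-o(1)$ is also achievable with a public key that exceeds the message length by only a polylogarithmic factor. The main tool is a rotation of Gaussian matrices that shifts their hidden inner products by a prescribed amount while preserving the distribution of the revealed coins.

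## I. Introduction

Secure computation against adaptive corruptions has motivated a long line of work on non-committing encryption (NCE), introduced in [1]. An ordinary ciphertext binds the parties to their message. In NCE, a simulator can publish a key and a ciphertext first, learn the message afterwards, and still produce convincing coins for both parties. No data need ever be erased.

The cost of this property is usually measured by the *ciphertext expansion*, the number of ciphertext bits per message bit. It was $O(\lambda^2)$ in [1], and subsequent constructions [2]–[4] brought it to $O(\lambda)$. Logarithmic expansion was obtained from the $\Phi$-hiding assumption in [5] and from DDH in [7]. The lattice scheme of [6] has polylogarithmic expansion, and under Ring-LWE its public key is also quasi-linear.

The results closest to ours are [8] and [9], which achieve constant expansion from DDH and from LWE. The variant in [10] does so from LWE with polynomial modulus. These schemes equivocate on a hidden subset of ciphertext positions and protect the message with an error-correcting or wiretap code, which costs a constant factor. The LWE scheme of [9] has public-key expansion $\lambda\cdot\mathrm{polylog}\,\lambda$.

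Expansion $1+o(1)$ is achieved in [11], but with indistinguishability obfuscation (iO) and a trusted common reference string (CRS). To our knowledge, rate one has not been obtained without a setup under any assumption, nor from standard assumptions with a CRS. Schemes that explain only the receiver's key, such as [12], address a weaker requirement.

In our model Bob publishes a key, Alice sends one ciphertext, and Eve then obtains the coins of both. We work under the following conventions.

i) There is no setup, no random oracle and no erasure. The message length $\ell$ is polynomially bounded in $\lambda$, and logarithms are binary.

ii) *LWE* [13] means the following, for a polynomially bounded power of two $q$ specified below. Let $B\in\mathbb Z_q^{\lambda\times N}$ and $s\in\mathbb Z_q^\lambda$ be uniform, with $N$ polynomial. Then $(B,s^TB+f^T)$ is pseudorandom, where the entries of $f$ are drawn independently from an efficiently samplable distribution $\chi$ on $[-\lambda,\lambda]\cap\mathbb Z$. A truncated discrete Gaussian of width $\Theta(\sqrt\lambda)$ is the usual choice [21].

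iii) *DDH* refers to a fixed family of groups of $\lambda$-bit prime order $q$, whose elements have unique $O(\lambda)$-bit representations. As is customary for NCE [3], a uniform element can be sampled obliviously, with coins that can be reconstructed from the element (Appendix B).

iv) Either assumption is used alone, against non-uniform polynomial-time adversaries.

The paper establishes three results:

- Under LWE there is an NCE scheme with ciphertexts of $\ell+O(\lambda\log^3\lambda)$ bits.
- The same length is achievable under DDH.
- Under LWE, for $\ell\ge\lambda^2\log^4\lambda$, ciphertext expansion $1+o(1)$ and polylogarithmic public-key expansion are achievable together.

Several ingredients come from earlier work. The algebraic form is that of packed Regev encryption [13], [14]. Correlating a Gaussian secret with a hidden vector, so that their inner product becomes large, is an idea from the bi-deniable bit encryption of [15]. We also use the gadget trapdoor of [16], the shifted-box argument of [17], a rounding hint as in [18], and the distributed discrete logarithm of [19], [20]. The new ingredient is Lemma 2, through which one hidden vector equivocates arbitrarily many key bits.

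## II. The Adaptive-Corruption Scenario and the Achievable Rates

A scheme consists of polynomial-time algorithms
$$pk=\mathsf{Gen}(\rho_B),\qquad ct=\mathsf{Enc}(pk,\mu;\rho_A),$$
and $\mathsf{Dec}(\rho_B,ct)$, where $\rho_A,\rho_B$ are the parties' coins. Every message $\mu\in\{0,1\}^\ell$ must be recovered except with negligible probability. The scheme is *non-committing* if there are efficient algorithms $\mathsf{Sim}$ and $\mathsf{Open}$ for which Eve cannot distinguish the following experiments.

- *Real:* Eve sees an honest $pk$ and chooses $\mu$. She receives $ct$, $\rho_A$ and $\rho_B$.
- *Ideal:* $\mathsf{Sim}$ outputs $(pk,ct,st)$. Eve sees $pk$ and chooses $\mu$. She receives $ct$ and $(\rho_A,\rho_B)\leftarrow\mathsf{Open}(st,\mu)$.

With $t$-bit ciphertexts, a uniform message is recovered with probability at most $2^{t-\ell}$. Hence $t\ge\ell$, and rate one is optimal.

Following [2], [3], we first agree on a random key and then use it as a one-time pad. In a *key encapsulation*, Bob publishes $pk$, and Alice computes a header $hd$ and a key $K$. Bob recovers $K$ from $hd$ except with negligible probability. The *view* is $(pk,hd,K,\rho_A,\rho_B)$.

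We call the encapsulation *half-equivocal* if it has an efficient simulator with the following properties.

- It first outputs $(pk,hd)$ and declares itself *free* or *bound*. It is free with probability at least $1/2$.
- If bound, it outputs the rest of a view. If free, it is given a key $K$ and outputs $\rho_A,\rho_B$.
- When that key is uniform and independent of its state, the resulting view is computationally indistinguishable from the real one. The declaration is not part of the view.

Throughout, $\kappa=\lceil\log^2\lambda\rceil$.

*Proposition 1:* A half-equivocal encapsulation of $\ell_0$-bit keys yields an NCE scheme for $\ell$-bit messages. With $b=\lceil\ell/\ell_0\rceil$, the public key consists of $b\kappa$ encapsulation public keys, and the ciphertext consists of $b\kappa$ headers and $\ell$ further bits.

*Proof:* Run $b$ blocks of $\kappa$ independent copies. XOR the keys within each block and concatenate the results into a pad. Alice sends the headers and $c$, the XOR of $\mu$ with the first $\ell$ pad bits.

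$\mathsf{Sim}$ simulates every copy and chooses $c$ uniformly. Except with probability $b2^{-\kappa}$, each block has a free copy. Given $\mu$, $\mathsf{Open}$ extends $c\oplus\mu$ to a full pad with uniform bits. In each block it assigns uniform keys to all free copies but the first. It gives the first the key that produces the required pad.

Since $\mu$ is chosen without seeing $c$, the keys of the free copies are uniform and independent of one another, of the simulators' states and of $\mu$. Up to negligible error, the ideal experiment is therefore the real one with each view replaced by an independent simulated view. A hybrid argument over the copies completes the proof. ∎

It remains to construct an encapsulation whose header is much shorter than its key.

## III. The Gaussian Rotation Scheme

### A. Shifting an inner product without changing a distribution

Ignore rounding and small noise terms for the moment. Bob publishes random matrices $B,C$ and
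$$P=SB-TC+E,\qquad E=X+TV^T,$$
where $T$ is a sign matrix and $X,V$ are Gaussian. Alice chooses a Gaussian $R$ with $m$ rows and sends $BR$ and $CR$. Her value $PR$ differs from Bob's value $S(BR)-T(CR)$ by $ER$, whose entries grow like $\sqrt m$.

The simulator makes $C=S_0B+V_0^T$ an encryption of a hidden matrix $V_0$. The public key $P=S^*B+X_0$ can then be explained with any $T$, by taking $S=S^*+TS_0$ and $E=X_0+TV_0^T$. Bob's value depends on this choice through $TV_0^TR$.

For an independent $R$, that term is lost in the noise. We need it to be of order $m$, and we need $X_0R$ to cancel it, so that $ER$ remains small. The next lemma achieves both without disturbing the honest distribution.

Let $k\le\lambda\le L$, $m\ge2^{15}L$ and $\sigma=8\sqrt L$. Let $\mathcal D$ be the law of a triple $(X,V,R)$ with independent entries, where $X\in\mathbb R^{L\times m}$ has $N(0,\sigma^2)$ entries and $V,R\in\mathbb R^{m\times k}$ have $N(0,1)$ entries.

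*Lemma 2:* There is a randomized map from $(X_0,V_0,R_0)$ and $T\in\{\pm1\}^{L\times k}$ to $(X,V,R)$ with the following properties when $(X_0,V_0,R_0)\sim\mathcal D$.

(a) For every fixed $T$, the output has law $\mathcal D$.

(b) If $T$ is uniform and independent of the triple, then except with probability $e^{-\Omega(\lambda)}$,
$$\begin{aligned}X+TV^T&=X_0+TV_0^T,\\ V_0^TR&=V_0^TR_0+\tfrac m4I,\\ X_0R&=X_0R_0-\tfrac m4T.\end{aligned}\tag{1}$$

The proof is in Appendix A. Appendix B shows that the map can be implemented in polynomial time. It also shows that coins can be reconstructed from sampled values, so below we simulate only the values.

### B. Detailed description of the scheme

Fix a polynomially bounded power of two $g$ and an integer $1\le k\le\lambda$. Put $L=\lambda g$, and let $m$ be the least power of two with $m\ge2^{15}g^2L\kappa$. Set
$$\gamma=m^{10},\qquad q_0=\gamma^2m,\qquad a=q_0/4.\tag{2}$$
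Under LWE, take $n=\lambda$ and $q=q_0$. Under DDH, take $n=k=1$ and let $q$ be the group order. Put $h=n\lceil\log q\rceil$. In both cases $h=O(\lambda\log\lambda)$, so $m\ge2h+2\lambda$ for large $\lambda$.

For a real matrix $X$, let $\hat X$ be $\gamma X$ rounded entrywise to the nearest integer, and let $|X|$ be its largest absolute entry. Write $\mathrm{Box}(w)$ for the integer matrices of the indicated size with entries in $[-w,w]$. Let
$$G=I_n\otimes(1,2,\ldots,2^{\lceil\log q\rceil-1}).$$
For $Z\in\mathbb Z_q^{n\times k}$, the binary expansion $\mathrm{bits}(Z)\in\{0,1\}^{h\times k}$ satisfies $G\,\mathrm{bits}(Z)=Z$.

The hatted matrices below are distributed as the roundings of $(X,V,R)\sim\mathcal D$. All other choices are uniform and independent.

*Bob* samples $\hat X$, $\hat V$ and
$$B\in\mathbb Z_q^{n\times2m},\quad C\in\mathbb Z_q^{k\times2m},\quad S\in\mathbb Z_q^{L\times n},\quad T\in\{\pm1\}^{L\times k},$$
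together with an $L\times2m$ matrix $Y\in\mathrm{Box}(m^4)$. He publishes $B$, $C$ and
$$P=SB-TC+[\hat X+T\hat V^T\mid0]+Y\pmod q.\tag{3}$$

*Alice* samples $\hat R$, a matrix $Z\in\mathbb Z_q^{n\times k}$, and an $(m-h)\times k$ matrix $Q_1\in\mathrm{Box}(m^4)$. She also samples $N_1,N_2\in\mathrm{Box}(\gamma m^9)$, of sizes $k\times k$ and $L\times k$. She puts $Q_2=\mathrm{bits}(Z)$ and stacks $\hat R,Q_1,Q_2$ into a $2m\times k$ matrix $\bar R$. Then she computes
$$U=B\bar R,\qquad U'=C\bar R+N_1,\qquad\alpha=P\bar R+N_2\pmod q.\tag{4}$$
She sends $U,U'$, from which Bob computes $\beta=SU-TU'$.

*Lemma 3:* Except with negligible probability, $\alpha-\beta$ is congruent modulo $q$ to an integer matrix whose entries are smaller than $q_0/(8g)$ in absolute value.

*Proof:* By (3) and (4),
$$\alpha-\beta=(\hat X+T\hat V^T)\hat R+Y\bar R+TN_1+N_2.$$
Put $E=X+TV^T$. With overwhelming probability $|X|,|V|,|R|\le m/2$, and hence $|\bar R|\le\gamma m$. The right side then differs from $\gamma^2ER$ in each entry by at most
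$$(k+1)\gamma m^2+2\gamma m^6+(k+1)\gamma m^9\le\gamma^2.$$

Given $T$, each row $e$ of $E$ has independent centered Gaussian entries of variance $\sigma^2+k\le65L$. Thus $\|e\|\le2\sqrt{65Lm}$ except with probability $e^{-\Omega(m)}$. For each column $r$ of $R$, we have $|\langle e,r\rangle|\le\|e\|\sqrt\kappa$ except with probability $2e^{-\kappa/2}$. A union bound gives the entrywise bound
$$18\gamma^2\sqrt{Lm\kappa}\le18\gamma^2m/(2^{7.5}g)<q_0/(8g).\qquad∎$$

We next convert a matrix $A\in\mathbb Z_{q_0}^{L\times k}$ into a key of $Lk$ bits. Split its entries into $\lambda k$ fixed groups of size $g$, and split $[0,q_0/2)$ into $2g$ equal half-open intervals. For each group, the *hint* is the index of the first interval that contains no entry of the group modulo $q_0/2$. If $z$ is the midpoint of that interval, an entry $x$ of the group yields the key bit
$$\big\lfloor 2\big((x-z)\bmod q_0\big)/q_0\big\rfloor.\tag{5}$$

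*Lemma 4:* (a) The hints of $A$ recover its key from any matrix that is within distance less than $q_0/(8g)$ of $A$ in each entry, modulo $q_0$.

(b) For fixed $A_0$ and $A=A_0-aT$, the hints do not depend on $T\in\{\pm1\}^{L\times k}$. The map from $T$ to the key is an efficiently invertible bijection.

*Proof:* Every entry is at distance at least $q_0/(8g)$ from $z+(q_0/2)\mathbb Z$, which gives (a). Changing one sign of $T$ shifts one entry of $A$ by $q_0/2$. This preserves the hints and flips exactly that entry's key bit, which gives (b). ∎

Under LWE, Alice takes $A=\alpha$, and her header consists of $U,U'$ and the hints. Bob applies (5) to $\beta$.

*Theorem 5:* Assume LWE. For every polynomially bounded $\ell$ and every polynomially bounded power of two $g$, there is an NCE scheme in the plain model with
$$|ct|\le\ell+O\big((\lambda+\ell/g)\log^3\lambda\big),\qquad|pk|=O\big((\ell g^3+\lambda^2g^4)\log^5\lambda\big).\tag{6}$$

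We make two remarks before the proof.

(1) Bob's coins are longer than the message, as the lower bound of [24] requires. It is the header that is short.

(2) The boxes are only polynomially wider than the errors they absorb, so the simulator is sometimes bound. It learns this before it needs the key, and Proposition 1 removes the resulting loss.

*Proof:* Correctness follows from Lemmas 3 and 4(a). We show that the encapsulation is half-equivocal. Steps 1–3 hold for any modulus $q$.

*Step 1: three changes to the real experiment.*

First, draw $(X_0,V_0,R_0)\sim\mathcal D$ and an independent uniform $T$. Obtain $(X,V,R)$ from Lemma 2, and give the parties its rounding. By Lemma 2(a), the law of the view is unchanged.

Second, replace $C$ by
$$C=S_0B+F+[\hat V_0^T\mid0],\tag{7}$$
where $S_0\in\mathbb Z_q^{k\times n}$ is uniform and $F$ has independent entries from $\chi$. Given $B$ and a matrix that is either uniform or $S_0B+F$, a reduction adds $[\hat V_0^T\mid0]$ and runs the rest of the experiment. It needs neither $S_0$ nor $F$. By LWE and a hybrid argument over the $k$ rows, this change is undetectable.

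Third, replace $B$ by
$$B=[B_0\mid B_1\mid G-B_1W],\tag{8}$$
where $B_0\in\mathbb Z_q^{n\times m}$, $B_1\in\mathbb Z_q^{n\times(m-h)}$ and $W\in\{0,1\}^{(m-h)\times h}$ are uniform. The hash family $w\mapsto B_1w$ is universal for any $q$, because the difference of distinct binary vectors has an entry $\pm1$. The leftover hash lemma [22] states that a universal hash of $t+2\lambda$ uniform bits into a set of size at most $2^t$ is $2^{-\lambda}$-close to uniform, jointly with the hash function. Since $q^n\le2^h$ and $m-h\ge h+2\lambda$, the matrix (8) is $h2^{-\lambda}$-close to uniform. The matrix $W$ is used nowhere else.

Call the resulting experiment $\mathcal H$.

*Step 2: a change of variables.*

Divide the randomness of $\mathcal H$ into the independent parts
$$\omega=(\omega_0,T,X,V,R),\qquad\xi=(S,Z,Q_1,Y,N_1,N_2),$$
where $\omega_0=(B_0,B_1,W,S_0,F,X_0,V_0,R_0)$ is independent of $T$. The tuple $\xi$ is uniform on a product set $\mathcal O$. Define the rounding errors
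$$\begin{aligned}\Delta_0&=\hat X+T\hat V^T-\hat X_0-T\hat V_0^T,\\ \Delta_1&=\hat V_0^T\hat R-\hat V_0^T\hat R_0-aI,\\ \Delta_2&=\hat X_0\hat R-\hat X_0\hat R_0+aT.\end{aligned}$$

Call $\omega$ *regular* if (1) holds and all entries of its six Gaussian matrices have absolute value at most $m/2$. It is regular except with negligible probability. For such entries $x,y$, we have $|\hat x\hat y-\gamma^2xy|\le\gamma m$. Since $a=\gamma^2m/4$, regularity implies
$$|\Delta_0|\le k+1,\qquad|\Delta_1|,|\Delta_2|\le2\gamma m^2.\tag{9}$$

For fixed $\omega$, map $\xi$ to $\xi^*=(S^*,U,Q_1^*,Y^*,N_1^*,N_2^*)$ by
$$\begin{aligned}S^*&=S-TS_0,&Q_1^*&=Q_1-WQ_2,\\ U&=B_0\hat R+B_1Q_1^*+Z,&Y^*&=Y-TF+[\Delta_0\mid0],\\ N_1^*&=N_1+F\bar R+\Delta_1,&N_2^*&=N_2+Y^*\bar R+\Delta_2.\end{aligned}\tag{10}$$
Here $S^*$ and $U$ are taken modulo $q$, and the other four matrices are over the integers. By (8), this $U$ equals $B\bar R$.

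The map is a bijection when those four matrices range over all integer matrices. To invert it, recover $S,Z,Q_2,Q_1,Y,N_1,N_2$ in that order.

Substituting (7) and (10) into (3) and (4) gives, modulo $q$,
$$\begin{aligned}P&=S^*B+[\hat X_0\mid0]+Y^*,\\ U'&=S_0U+\hat V_0^T\hat R_0+aI+N_1^*,\\ \alpha&=\alpha_0-aT,\qquad\text{where }\ \alpha_0=S^*U+\hat X_0\hat R_0+N_2^*.\end{aligned}\tag{11}$$
Thus $B,C,P,U,U'$ and $\alpha_0$ are functions of $(\omega_0,\xi^*)$ alone.

Let $\mathcal I$ be the set of tuples $\xi^*$ with arbitrary $S^*,U$ and with
$$Q_1^*,Y^*\in\mathrm{Box}(m^4-m^2),\qquad N_1^*,N_2^*\in\mathrm{Box}(\gamma m^9-\gamma m^7).$$
Suppose that $\omega$ is regular and $\xi^*\in\mathcal I$. In the inverse of (10), the shifts of $Q_1^*$ and $Y^*$ are at most $h$ and $k\lambda+k+1$, respectively. Both are below $m^2$. It follows that $|\bar R|\le\gamma m$, so by (9) the shifts of $N_1^*$ and $N_2^*$ are at most
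$$2\gamma m^6+2\gamma m^2\le\gamma m^7.$$
Hence the preimage of $\mathcal I$ lies inside $\mathcal O$.

The four boxes have at most $5mL$ coordinates in total. Each coordinate retains at least a fraction $1-m^{-2}$ of its range. For every regular $\omega$, therefore,
$$\Pr[\xi^*\in\mathcal I\mid\omega]=|\mathcal I|/|\mathcal O|\ge1-5L/m\ge0.99,\tag{12}$$
and conditioned on this event $\xi^*$ is uniform on $\mathcal I$. Neither the probability nor the conditional law depends on $\omega$. Consequently, conditioned on $\xi^*\in\mathcal I$, the pair $(\omega,\xi^*)$ is negligibly close to an unconditioned $\omega$ together with an independent uniform element of $\mathcal I$.

*Step 3: postponing the choice of $T$.*

The simulator runs $\mathcal H$ once. If $\xi^*\notin\mathcal I$, it declares itself bound and outputs the view of that run.

Otherwise it discards the run, and samples a fresh $\omega_0$ and a uniform $\xi^*\in\mathcal I$. It computes $B,C,P,U,U',\alpha_0$ from (7), (8) and (11). When a matrix $T$ is supplied later, it applies Lemma 2 and inverts (10). This gives all the sampled values of both parties.

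If the supplied $T$ is uniform and independent of the simulator's state, Step 2 shows that the overall output is negligibly close to that of $\mathcal H$.

*Step 4: opening to a key.*

In the second branch of Step 3, the simulator declares itself free. By (11) and Lemma 4(b), it can compute the hints before choosing $T$. Given $K$, it selects the unique $T$ that yields $K$. A uniform independent key gives a uniform independent $T$. Together with (12) and Step 1, this proves half-equivocality.

*Step 5: lengths.*

We have $m=O(\lambda g^3\kappa)$ and $\log q=O(\log\lambda)$. One copy has a key of $\lambda gk$ bits. Its header length is
$$(n+k)k\log q+\lambda k\log(2g)=O(\lambda k\log\lambda),$$
and its public-key length is
$$2m(n+k+L)\log q=O(\lambda^2g^4\log^3\lambda).$$

Choose $k=\min\{\lambda,\lceil\ell/(\lambda g)\rceil\}$ and apply Proposition 1. If $\ell\le\lambda^2g$, then $b=1$ and $\lambda k\le\lambda+\ell/g$. Otherwise $k=\lambda$ and $b\le2\ell/(\lambda^2g)$. Both cases give (6). ∎

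All operations in (3) and (4) are linear, so they can also be carried out in the exponent of a group. Only the conversion to key bits needs a new argument.

*Theorem 6:* Assume DDH. For every polynomially bounded $\ell$, there is an NCE scheme in the plain model with $|ct|\le\ell+O(\lambda\log^3\lambda)$.

*Proof:* Let $g$ be the least power of two with $L=\lambda g\ge\ell$. Write $[x]$ for the generator raised to the power $x$, entrywise for matrices. Bob samples $[B],[C]$ obliviously and publishes them with $[P]$. Alice computes $[U],[U'],[\alpha]$ and sends the first two. Bob computes $[\beta]$.

Put $\Theta=mq_0$. The public key also contains independent functions $\phi_1,\ldots,\phi_\lambda$ from the group to $\{0,\ldots,\Theta-1\}$. Each is a uniform affine map over $\mathbb F_2$ applied to the element's representation, and so is drawn from a pairwise independent family. Define
$$\mathrm{pos}_\phi(y)=\min\{j\ge0:\phi(y[-j])=0\},$$
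with the search stopped at $j=\Theta^2$.

Call $\phi$ *$t$-safe* for a vector if every entry $y$ satisfies $\mathrm{pos}_\phi(y)\le\Theta^2-t$ and $\phi(y[x])\ne0$ for all $|x|\le t$. Safety can be tested in polynomial time, and it implies
$$\mathrm{pos}_\phi(y[x])=\mathrm{pos}_\phi(y)+x\qquad(|x|\le t).\tag{13}$$

Fix a vector and let $t\le2a$. For large $\lambda$, the points examined for each entry are distinct. A zero within distance $t$ occurs with probability at most $(4a+1)/\Theta$. The number of zeros at $0\le j\le\Theta^2-t$ has mean at least $\Theta/2$ and variance at most its mean. By Chebyshev's inequality, it vanishes with probability at most $2/\Theta$. Thus $\phi$ fails to be $t$-safe with probability at most
$$L(q_0+3)/\Theta\le2L/m\le0.01.\tag{14}$$

Alice selects the first $\phi_j$ that is $a$-safe for $[\alpha]$. By (14), one exists except with negligible probability. She forms $A=\mathrm{pos}_{\phi_j}([\alpha])\bmod q_0$, derives her key by (5), and adds $j$ and the hints to the header. Bob uses $\mathrm{pos}_{\phi_j}([\beta])$. Since $q_0/(8g)<a$, correctness follows from Lemma 3, (13) and Lemma 4(a).

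For security, repeat Steps 1–3 with $F=0$. The second change in Step 1 now uses the pseudorandomness of $([B],[S_0B])$, which follows from DDH by a hybrid argument over the columns. The reduction needs no discrete logarithms. The functions $\phi_j$ are sampled independently of everything else.

In the second branch of Step 3, the simulator tests whether $\phi_1$ is $2a$-safe for $[\alpha_0]$. If it is not, the simulator chooses a uniform $T$ at once, completes the view and declares itself bound.

If it is, the simulator declares itself free. For every $T$, the function $\phi_1$ is then $a$-safe for $[\alpha_0-aT]$, so Alice's index is $1$. By (13),
$$A=\mathrm{pos}_{\phi_1}([\alpha_0])-aT\pmod{q_0}.$$
The simulator continues as in Step 4.

In both cases $T$ is uniform and independent of the earlier state, so the conclusion of Step 3 applies. By (12) and (14), the simulator is free with probability at least $0.98$ minus a negligible amount.

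A header has two group elements and $\lambda\log(2g)+\lceil\log\lambda\rceil$ further bits. Proposition 1 with $b=1$ gives the stated length. ∎

### C. On the size of the public key: selecting $g$

The parameter $g$ in Theorem 5 trades public-key length against ciphertext overhead. For $\ell\ge\lambda$, taking $g=\Theta(\ell/\lambda)$ gives
$$|ct|\le\ell+O(\lambda\log^3\lambda),\qquad|pk|=O(\ell^4\lambda^{-2}\log^5\lambda).\tag{15}$$
For $\ell\ge\lambda^2\log^4\lambda$, taking $g=\Theta(\log^4\lambda)$ gives
$$|ct|\le\ell\big(1+O(1/\log\lambda)\big),\qquad|pk|=O(\ell\log^{17}\lambda).\tag{16}$$
In the second case the modulus is $\lambda^{21+o(1)}$, however long the message is. We have made no attempt to optimize the exponents, and these parameters are not intended for practical use.

## IV. Comparison of the Achievable Rates

The table lists expansions for sufficiently long messages.

| Scheme | Assumption | Setup | Ciphertext | Public key |
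|---|---|---|---|---|
| [11] | iO, one-way functions | CRS | $1+o(1)$ | short, excluding the CRS |
| [6] | Ring-LWE | none | $\mathrm{polylog}\,\lambda$ | $\mathrm{polylog}\,\lambda$ |
| [8], [10] | LWE or DDH | none | $O(1)$ | $\mathrm{poly}(\lambda)$ |
| [9] | LWE | none | $O(1)$ | $\lambda\,\mathrm{polylog}\,\lambda$ |
| Theorem 5, (16) | LWE | none | $1+o(1)$ | $\mathrm{polylog}\,\lambda$ |
| (15), Theorem 6 | LWE or DDH | none | $1+O(\lambda\log^3\lambda/\ell)$ | $\mathrm{poly}(\lambda,\ell)$ |

The choice (16) improves both expansions of [9]. It also attains the polylogarithmic public-key expansion of [6] without ring structure. The scheme of [11] retains two advantages in its stronger model: perfect correctness, and rate one even when the public key is counted.

## V. Conclusions

Under LWE or DDH, explaining a ciphertext after both parties are corrupted costs only an additive $O(\lambda\log^3\lambda)$ bits, and requires no setup. The simulator fixes a few hidden inner products in advance. Once the message is known, it rotates the sender's Gaussian coins to produce the required key.

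Our results concern the ciphertext rate. Counting the public key, the communication in (16) still exceeds the message length by a polylogarithmic factor. Whether that factor can be made constant in the plain model remains open.

## Appendix A
## Proof of the Rotation Lemma

Fix $T$, and write $\|\cdot\|$ for the operator norm.

*Bob's matrices.* Define
$$E=X_0+TV_0^T,\qquad D_0=V_0-X_0^TT/\sigma^2,\qquad\Sigma=(I+T^TT/\sigma^2)^{-1}.$$
The $j$th column of $E$ and the $j$th row of $D_0$ are jointly Gaussian, with cross-covariance $T-T=0$. Different indices $j$ are independent. Hence $D_0$ is independent of $E$, and its rows are independent $N(0,\Sigma^{-1})$ vectors. Moreover,
$$V_0=(D_0+E^TT/\sigma^2)\Sigma.$$
Draw a fresh copy $D$ of $D_0$, and output
$$V=(D+E^TT/\sigma^2)\Sigma,\qquad X=E-TV^T.\tag{17}$$
This gives the first identity in (1).

*Alice's matrix.* Almost surely, $H=\ker E$ has dimension $d=m-L$. Let $\Pi$ be the orthogonal projection onto $H$, and put
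$$V_\perp=\Pi V_0=\Pi D_0\Sigma,\qquad R_\perp=\Pi R_0,\qquad\Psi=V_\perp\Sigma^{-1/2}.$$
Given $E$, the matrices $\Psi$, $R_\perp$ and $R_0-R_\perp$ are independent. In an orthonormal basis of $H$, the first two have independent standard Gaussian entries.

Let $\mathcal E$ be the event that
$$\|T\|\le\sigma\quad\text{and}\quad\big\|[\Psi\mid R_\perp]^T[\Psi\mid R_\perp]-dI\big\|\le d/10.$$
On $\mathcal E$, define
$$J=V_\perp^TV_\perp,\qquad\Gamma=R_\perp^TR_\perp,\qquad M=V_\perp^TR_\perp+\tfrac m4I,$$
$$\Lambda=R_\perp-V_\perp J^{-1}V_\perp^TR_\perp.$$
Since $I/2\preceq\Sigma\preceq I$ on $\mathcal E$, we have
$$J\succeq0.45dI,\qquad\Gamma\succeq0.9dI,\qquad\|V_\perp^TR_\perp\|\le0.1d.$$
Also $m/4\le0.3d$, so $\|M\|\le0.4d$. It follows that
$$\Gamma-M^TJ^{-1}M\succeq0.5dI,\qquad\Lambda^T\Lambda\succeq0.8dI.\tag{18}$$
We may therefore set
$$R'_\perp=V_\perp J^{-1}M+\Lambda(\Lambda^T\Lambda)^{-1/2}(\Gamma-M^TJ^{-1}M)^{1/2}.\tag{19}$$
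Outside $\mathcal E$, set $R'_\perp=R_\perp$. In either case, output $R=R_0-R_\perp+R'_\perp$.

Because $V_\perp^T\Lambda=0$, on $\mathcal E$ we have
$$V_\perp^TR'_\perp=M,\qquad(R'_\perp)^TR'_\perp=\Gamma.\tag{20}$$
The columns of $R-R_0$ lie in $H$. Thus $E(R-R_0)=0$ and $V_0^T(R-R_0)=\frac m4I$. Substituting $X_0=E-TV_0^T$ gives $X_0(R-R_0)=-\frac m4T$. This proves (1) on $\mathcal E$.

*Proof of (a).* Condition on $E$, and let $O$ be an orthogonal transformation of $H$. Replacing $(V_\perp,R_\perp)$ by $(OV_\perp,OR_\perp)$ preserves their joint law and the event $\mathcal E$. It replaces $R'_\perp$ by $OR'_\perp$. The law of $R'_\perp$ is therefore orthogonally invariant.

By (20), $R'_\perp$ and $R_\perp$ always have the same Gram matrix, so they lie in the same orbit. Applying an independent Haar-distributed $O$ to each gives identical laws. By invariance, $R'_\perp$ has the law of $R_\perp$.

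Given $E$, the matrix $R'_\perp$ is independent of $R_0-R_\perp$. Hence $R$ is standard Gaussian and independent of $E$. Since $D$ is fresh, $(E,D,R)$ has the law of $(E,D_0,R_0)$. Now (17) proves (a).

*Proof of (b).* It remains to bound the probability that $\mathcal E$ fails. The unit spheres in $\mathbb R^L$ and $\mathbb R^k$ have $1/4$-nets of sizes at most $9^L$ and $9^k$, and $\|T\|\le2\max y^TTx$ over these nets [23]. For uniform $T$, Hoeffding's inequality gives
$$\Pr[\|T\|>8\sqrt L]\le9^{L+k}e^{-8L}\le e^{-3L}.$$

For $N\ge N'$, the singular values of an $N\times N'$ standard Gaussian matrix lie within $\sqrt{N'}+t$ of $\sqrt N$, except with probability $2e^{-t^2/2}$ [23, Cor. 5.35]. Apply this with $N=d$, $N'=2k$ and $t=0.03\sqrt d$. Since $\sqrt{2k}\le0.01\sqrt d$, the squared singular values of $[\Psi\mid R_\perp]$ lie in $[0.9d,1.1d]$ except with probability $e^{-\Omega(d)}$. ∎

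## Appendix B
## Coins and Finite Precision

*Reconstructing coins.* For each distribution used by Alice or Bob, we need an efficient sampler $\mathsf{Samp}$ and an efficient algorithm $\mathsf{Expl}$ such that
$$(\rho,\mathsf{Samp}(\rho))\quad\text{and}\quad(\mathsf{Expl}(x),x)$$
are negligibly close. Here $\rho$ is uniform and $x$ has the target distribution. For group elements, this is the meaning of convention iii).

For a uniform element of an $N$-element interval, reduce a $(\lambda+\lceil\log N\rceil)$-bit integer modulo $N$. For a rounded Gaussian of polynomial variance, truncate to a polynomial range of negligible tail mass. Then partition $\{0,\ldots,2^\lambda-1\}$ into consecutive intervals according to the cumulative probabilities, computed to $\lambda$ bits. In both cases $\mathsf{Expl}$ returns a uniform preimage.

The scheme samples its entries independently, using separate coins. Applying $\mathsf{Expl}$ to each entry therefore turns the indistinguishability of sampled values into the indistinguishability of views. The honest parties use no real arithmetic beyond these tables.

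*Implementing Lemma 2.* The simulator and the reductions use the real matrices only through their roundings. The singular-value bound in Appendix A shows that, with overwhelming probability, $EE^T$ has eigenvalues between inverse-polynomial and polynomial bounds. On $\mathcal E$, the same is true of $\Sigma$, $J$ and the two matrices in (18).

The projection is $\Pi=I-E^T(EE^T)^{-1}E$. Thus (17) and (19) use a constant number of sums, products, inverses and square roots of positive definite matrices. With overwhelming probability all inputs are polynomially bounded, and each operation has a polynomial Lipschitz constant in a neighborhood of its input. Sampling the Gaussians to polynomially many bits therefore determines $\gamma X,\gamma V,\gamma R$ and their three unrotated counterparts to within $2^{-\lambda}$ in polynomial time. The implementation evaluates the formulas under a fixed time bound and need not test $\mathcal E$.

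By Lemma 2(a), every entry of these six matrices is Gaussian with variance at least one. It lies within $2^{-\lambda}$ of a half-integer with probability $O(2^{-\lambda})$. Hence, except with negligible probability, the implementation produces exactly the same rounded matrices as the ideal calculation.
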